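\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\supp}{supp}

\title{Sharp bounds and extremal sets for Erd\H{o}s Problem \#786}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of positive integers is \emph{admissible} if any two of its finite subsets with the same product have the same size. Li recently proved that, for large $N$, admissible subsets of $\{1,\dots,N\}$ have fewer than $(1-e^{-5000})N$ elements. Following Tao, he conjectured that the correct constant is $\alpha=0.828499\ldots$. We prove that the maximum size is $\alpha N+O(N/\log^2N)$. We also show that for large $N$ every admissible set of maximum size consists exactly of the integers having one prime factor from a suitable set of primes. In particular, forbidding repeated factors does not change the maximum. Finally, every infinite admissible set has upper density less than $1/e$, which is best possible.
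\end{abstract}

\maketitle

\section{Introduction}

A set $A\subseteq\N$ is \emph{admissible} if for all finite $U,V\subseteq A$,
\[
\prod_{a\in U}a=\prod_{a\in V}a\quad\Longrightarrow\quad |U|=|V|.
\]
Let $M(N)$ be the largest size of an admissible subset of $[N]=\{1,\dots,N\}$. Erd\H{o}s asked whether $M(N)=(1-o(1))N$, and whether admissible sets can have density arbitrarily close to $1$; see \cite{Er80} and \cite[Problem 786]{EP}.

Every level set $\{n:F(n)=1\}$ of a completely additive function $F:\N\to\Q$ is admissible, even if repeated factors are allowed in the products. Let $M^*(N)\le M(N)$ be the maximum for that stronger condition. For a set $S$ of primes, let $\Omega_S(n)$ count the prime factors of $n$ in $S$ with multiplicity, and put $L(S)=\{n\le N:\Omega_S(n)=1\}$. Define
\[
\kappa=\frac1{1+\sqrt e}=0.3775\ldots,\qquad
\alpha=\log(1+\sqrt e)-2\int_1^{\sqrt e}\frac{\log t}{t+1}\,dt=0.828499\ldots.
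\]
Let $S_0$ be the set of primes in $(N^\kappa,N]$, and let $A_0=L(S_0)$.

\subsection*{Previous results}
Tao observed that $|A_0|=(\alpha+o(1))N$, and that a theorem of Granville and Soundararajan \cite{GS} gives $M^*(N)=(\alpha+o(1))N$; see \cite{EP,Li}. Earlier bounds for level sets are due to Erd\H{o}s, Ruzsa and S\'ark\"ozy \cite{ERS}. These results do not bound $M(N)$, because an admissible set, such as $\{2,3,4\}$, need not lie in a level set. The best upper bound we know of is Li's \cite{Li}:
\[
M(N)<(1-e^{-5000})N\qquad\text{for large }N.
\]
Li, following Tao, conjectured that $M(N)=(\alpha+o(1))N$. He also found by computation that $M(N)=M^*(N)$ for $34\le N\le60$.

For infinite sets, Selfridge constructed admissible sets of density greater than $1/e-\varepsilon$. Gessel proved that the natural density, if it exists, is at most $7/8$, and Li proved that the upper logarithmic density is at most $1/2$; see \cite{Li}. Erd\H{o}s \cite[p.~114]{Er80} attributes to Ruzsa the statement that the upper density is less than $1/e$. According to \cite{Li}, no proof of it has appeared.

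\subsection*{New results}

\begin{theorem}\label{thm:main}
We have
\[
M(N)=\alpha N+O\Big(\frac N{\log^2N}\Big).
\]
Moreover:
\begin{enumerate}
\item[(a)] If $A\subseteq[N]$ is admissible and $|A|\ge(\alpha-o(1))N$, then $|A\triangle A_0|=o(N)$.
\item[(b)] Let $\varepsilon>0$ and let $N$ be sufficiently large. Every admissible $A\subseteq[N]$ of size $M(N)$ equals $L(S)$ for a set $S$ of primes that contains all primes in $(N^{\kappa+\varepsilon},N]$ and none below $N^{\kappa-\varepsilon}$. In particular, $M(N)=M^*(N)$ for all large $N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:inf}
Every admissible $A\subseteq\N$ has upper asymptotic density strictly less than $1/e$.
\end{theorem}

By Selfridge's construction, $1/e$ cannot be lowered. Both theorems rest on the following description of admissible sets of any positive density.

\begin{theorem}\label{thm:structure}
\leavevmode
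\begin{enumerate}
\item[(a)] For each $\delta>0$ there is $C$ with the following property. If $A\subseteq[N]$ is admissible and $|A|\ge\delta N$, then there is a completely additive $F:\N\to\Q$ with $\sum_{F(p)\ne0}1/p\le C$ such that $F(a)=1$ for all but $o(N)$ elements $a\in A$. The $o(N)$ is uniform in $A$.
\item[(b)] If $A\subseteq\N$ is admissible, then there is a completely additive $F:\N\to\Q$ with $\sum_{F(p)\ne0}1/p<\infty$ such that $\{a\in A:F(a)\ne1\}$ has density zero.
\end{enumerate}
\end{theorem}

The starting point is that a dense set of integers has few distinct subset products. Together with admissibility, this gives a random multiplicative function that is very close to a prescribed constant on almost all of $A$ (Section~\ref{sec:random}). Hal\'asz's theorem lets us round it to an additive function (Section~\ref{sec:structure}). Sections~\ref{sec:inf} and~\ref{sec:level} bound the level sets. Section~\ref{sec:exact} uses the random function again to remove all exceptional elements from an extremal set. We use compactness and do not obtain an explicit threshold for $N$.

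The Fourier formula in Section~\ref{sec:random} is in the tradition of Hal\'asz's work on the Littlewood--Offord problem \cite{H77}. Studying the concentration of an additive function through the mean values of its exponentials goes back to Hal\'asz \cite{H75} and Ruzsa \cite{Ru}.

\section{Notation and quoted results}

The letters $p,q$ denote primes. The \emph{mass} of a set $S$ of primes is $\lambda(S)=\sum_{p\in S}1/p$. We often use that at most $\lambda(S)X$ integers up to $X$ have a prime factor in $S$. The \emph{$S$-part} of $n$ is its largest divisor composed of primes in $S$. For additive $F$, put $\supp F=\{p:F(p)\neq0\}$. We write $\PP_N$ and $\E_N$ for probability and expectation over uniform $n\in[N]$. Statements involving $o(1)$ refer to an arbitrary sequence of values $N\to\infty$.

Let $\T$ be the unit circle, and let $\cX$ be the compact group of completely multiplicative functions $\N\to\T$. For $f,g\in\cX$ put
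\[
\DD(f,g)^2=\sum_{p\le N}\frac{1-\operatorname{Re}f(p)\overline{g(p)}}p=\sum_{p\le N}\frac{|f(p)-g(p)|^2}{2p}.
\]
Then $\DD$ is a translation-invariant pseudometric on $\cX$. The standard formula
\[
\DD(1,n^{it})^2=\log\log N-\log|\zeta(1+1/\log N+it)|+O(1)
\]
shows that for bounded real $t$,
\begin{equation}\label{eq:t}
\DD(1,n^{it})=O(1)\quad\Longleftrightarrow\quad t=O(1/\log N).
\end{equation}
Let $h_0(n)=(-1)^{\Omega_{S_0}(n)}$. Since $\kappa>1/3$, we have $A_0=\{n\le N:h_0(n)=-1\}$. Let $\xi_p$ be independent geometric variables with $\PP(\xi_p\ge k)=p^{-k}$ for $k\ge0$.

Besides the prime number theorem and Dickman's theorem on smooth numbers, we use the following results.

\medskip\noindent
\textbf{(H)} (Hal\'asz; see \cite[Ch.~III.4]{Te}.) For each $\delta>0$ there is $C$ such that, if $f\in\cX$ and $|\E_Nf|\ge\delta$, then $\DD(f,n^{it})\le C$ for some $|t|\le C$.

\medskip\noindent
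\textbf{(K)} (Kubilius; see \cite[Ch.~III.6]{Te}.) If $y\ge2$, $\log X/\log y\to\infty$, and $n$ is a uniform integer in $[1,X]$, then the total variation distance between $(v_p(n))_{p\le y}$ and $(\xi_p)_{p\le y}$ tends to $0$.

\medskip\noindent
\textbf{(ER)} (Erd\H{o}s--Ruzsa \cite{ER}; see also \cite[Lemma 2.1]{GS}.) For each $C$ there is $c>0$ such that, if $\lambda(S)\le C$, then at least $cN$ integers in $[N]$ have no prime factor in $S$.

\medskip\noindent
\textbf{(GS1)} (\cite[Corollary 1]{GS}.) If $f:\N\to[-1,1]$ is completely multiplicative, then $\E_Nf\ge1-2\alpha-o(1)$. If $\E_Nf=1-2\alpha+o(1)$, then $\sum_{p\le N}|f(p)-h_0(p)|/p=o(1)$.

\medskip\noindent
\textbf{(GS2)} (\cite[Proposition 1 and Theorem 5.1]{GS}.) Let $f:\N\to[-1,1]$ be completely multiplicative, with $f(p)=1$ for $p\le y=\exp((\log N)^{2/3})$. If $\sum_{p\le N}(1-f(p))/p\ge5/4$, then $|\E_Nf|\le2\alpha-1+o(1)$.

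\smallskip
Here is the translation from the language of \cite{GS}, where $1-2\alpha$ is called $\delta_1$. Write $N=y^u$ and $\chi(t)=\vartheta(y^t)^{-1}\sum_{p\le y^t}f(p)\log p$, with $\chi=1$ on $[0,1]$. Let $\sigma$ solve $v\sigma(v)=(\sigma*\chi)(v)$, with $\sigma=1$ on $[0,1]$. Proposition 1 there gives $\E_Nf=\sigma(u)+O(u/\log y)$. Theorem 5.1 gives $|\sigma(u)|\le|\delta_1|$ whenever $\int_0^u(1-\chi(t))\,dt/t\ge1$. By partial summation, this integral is $\sum_{p\le N}(1-f(p))/p+O(1/\log y)$.

\medskip\noindent
\textbf{(L)} (Li \cite[Lemmas 7 and 11]{Li}.) Let $X$ be a large integer and let $D\subseteq[X]$ be any set of size $(1-\delta)X$, where $\delta\le e^{-5000}$. Outside a set of mass at most $3072\delta$, every prime $p\le X^{1/32}$ is a product of at most $16(\log p)^2$ quotients $d/d'$ with $d,d'\in D$.

\medskip
We need (L) only for Theorem~\ref{thm:main}(b) and the error term $O(N/\log^2N)$.

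\section{A random multiplicative function}\label{sec:random}

For a finite set $D\subseteq\N$, let $\Pi(D)$ be the number of distinct products of subsets of $D$. For a random variable $Y$, write $\|Y\|=(\E|Y|^2)^{1/2}$.

\begin{lemma}\label{lem:random}
Let $A\subseteq\N$ be admissible and let $z\in\T$. There is a random $f\in\cX$ such that
\[
\sum_{a\in D}\|f(a)-z\|^2\le4\log\Pi(D)\qquad\text{for every finite }D\subseteq A.
\]
\end{lemma}

\begin{proof}
For finite $D\subseteq A$ put
\[
W_D(f)=\prod_{a\in D}\Big|\frac{1+\bar zf(a)}2\Big|^2=\prod_{a\in D}\Big(1-\frac{|f(a)-z|^2}4\Big),\qquad c(D)=\int_{\cX}W_D(f)\,df,
\]
where $df$ is Haar probability measure. By orthogonality,
\[
c(D)=4^{-|D|}\sum_{\substack{U,V\subseteq D\\ \prod U=\prod V}}z^{|V|-|U|}.
\]
By admissibility every term of the sum is $1$. So $c(D)$ is the probability that two independent uniform subsets of $D$ have the same product. It follows that $c(D)\ge1/\Pi(D)$, by Cauchy--Schwarz, and that $c(D\cup D')\ge c(D)c(D')$ for disjoint finite $D,D'\subseteq A$.

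Suppose $A$ is finite, and choose $f$ with density $W_A/c(A)$. Since $(1-x)e^x\le1$,
\[
\E\exp\Big(\frac14\sum_{a\in D}|f(a)-z|^2\Big)\le\frac{c(A\setminus D)}{c(A)}\le\frac1{c(D)}\le\Pi(D).
\]
Jensen's inequality gives the claim. If $A$ is infinite, take a weak limit point of the distributions constructed for $A\cap[N]$. The inequalities pass to the limit because $f\mapsto|f(a)-z|^2$ is continuous.
\end{proof}

From now on, $\eta(X)=\exp(-\sqrt{\log X})$.

\begin{lemma}\label{lem:accurate}
Let $A,z,f$ be as in Lemma~\ref{lem:random}. The following hold with absolute implied constants.
\begin{enumerate}
\item[(a)] For all $k\in\N$ and $X\ge2$,
\[
\#\{m\le X:\ km\in A,\ \|f(km)-z\|>\eta(X)\}\ll X/\sqrt{\log X}.
\]
\item[(b)] There is a single function $g\in\cX$ such that for all $X\ge2$,
\[
\#\{a\in A:\ a\le X,\ |g(a)-z|>\eta(X)\}\ll X/\sqrt{\log X}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
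We may assume $X$ is large. Put $\eta=\eta(X)$ and $y=X\eta^4$. By Mertens' theorem, $O(X/\sqrt{\log X})$ integers $m\le X$ have a prime factor above $y$. Let $D$ consist of the elements $km\in A$ with $m\le X$ free of such factors.

A subset product of $D$ has the form $k^j\prod_{p\le y}p^{e_p}$, where $0\le j\le X$ and $0\le e_p\le v_p(\lfloor X\rfloor!)\le X$. Thus $\log\Pi(D)\le(\pi(y)+1)\log(X+1)\ll y$, and
\[
\sum_{a\in D}\|f(a)-z\|^2\ll X\eta^4.
\]
This proves (a).

Now take $k=1$. The expected number of $a\in D$ with $|f(a)-z|>\eta$ is $O(X\eta^2)$. So this number exceeds $X\eta$ with probability $O(\eta)$. Since $\sum_j\eta(2^j)<\infty$, there is an absolute $j_0$ and a realization $g$ of $f$ for which it is at most $X\eta(X)$ for every $X=2^j$ with $j\ge j_0$. Part (b) follows by rounding $X$ up to a power of $2$, since $\eta$ is decreasing.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

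\begin{lemma}\label{lem:rigid}
For each $\delta>0$ there are $m\in\N$ and $C\ge1$ such that the following holds for large $N$. Suppose $f\in\cX$, $z\in\T$, and $|f(n)-z|\le\eta(N)$ for at least $\delta N$ integers $n\le N$. Then
\[
\lambda\big(\{p\le N:|f(p)^m-1|>\eta(N)^{1/2}\}\big)\le C.
\]
\end{lemma}

\begin{proof}
Implied constants may depend on $\delta$. Put $\eta=\eta(N)$ and $K=\lfloor1/(2\eta)\rfloor$. If $|f(n)-z|\le\eta$, then $|(\bar zf(n))^k-1|\le1/2$ for $0\le k<K$. Therefore
\[
\frac\delta4\le\E_N\Big|\frac1K\sum_{0\le k<K}(\bar zf)^k\Big|^2\le\frac1K\sum_{|k|<K}|\E_Nf^k|.
\]
So the set $\cK$ of integers $|k|<K$ with $|\E_Nf^k|\ge\delta/16$ has at least $\delta K/8$ elements.

Put $r=\lceil32/\delta\rceil$ and $m=r!$. Let $1\le k\le K/r$. The translates $\cK+\ell k$, $0\le\ell\le r$, lie in $(-K,2K)$, so two of them meet. Hence $\ell k=k_1-k_2$ for some $1\le\ell\le r$ and $k_1,k_2\in\cK$. Then $f^{mk}=(f^{k_1}f^{-k_2})^{m/\ell}$. By (H) and the triangle inequality, there is a real $t_k$ with
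\[
\DD(f^{mk},n^{it_k})\ll1,\qquad |t_k|\ll1.
\]

If $2k\le K/r$, the triangle inequality gives $\DD(n^{it_{2k}},n^{2it_k})\ll1$. By \eqref{eq:t}, $|t_{2k}-2t_k|\ll1/\log N$. Choose $J$ with $\log N\le2^J<2\log N$, and put $K'=\lfloor K/(2r\log N)\rfloor$. For $1\le k\le K'$, iteration gives
\[
|t_k|\le2^{-J}|t_{2^Jk}|+\sum_{j=1}^J2^{-j}|t_{2^jk}-2t_{2^{j-1}k}|\ll\frac1{\log N}.
\]
By \eqref{eq:t} again, $\DD(f^{mk},1)\ll1$ for all these $k$. Averaging the squares gives
\[
\sum_{p\le N}\frac1p\Big(1-\operatorname{Re}\frac1{K'}\sum_{k=1}^{K'}f(p)^{mk}\Big)\ll1.
\]
Each bracket is nonnegative, and it is at least $1/2$ when $|f(p)^m-1|\ge4/K'$. Since $4/K'\ll\eta\log N=o(\eta^{1/2})$, the lemma follows.
\end{proof}

In both parts of Theorem~\ref{thm:structure} we take $z=e^i$, and we let $g$ be the function from Lemma~\ref{lem:accurate}(b). Once $m$ is chosen, we put $w=z^m$. Since $w$ has infinite order and $\Q$ is divisible, there is a group homomorphism $\psi:\T\to(\Q,+)$ with $\psi(w)=1$.

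\begin{proof}[Proof of Theorem~\ref{thm:structure}(a)]
Take $m,C$ from Lemma~\ref{lem:rigid} with $\delta/2$ in place of $\delta$. Fix $\varepsilon>0$ and any sequence of sets $A$ as in the statement, with $N\to\infty$. It suffices to find, along a subsequence, functions $F$ with $\lambda(\supp F)\le C$ and at most $(2\varepsilon+o(1))N$ exceptions.

Let $A'=\{a\in A:|g(a)-z|\le\eta(N)\}$, so that $|A\setminus A'|=o(N)$. By Lemma~\ref{lem:rigid}, the set $S=\{p\le N:|g(p)^m-1|>\eta(N)^{1/2}\}$ has mass at most $C$. Write $u_p=g(p)^m$. If $a\in A'$ has $S$-part $p_1\cdots p_k$, then
\begin{equation}\label{eq:near}
|u_{p_1}\cdots u_{p_k}-w|\le\varepsilon_N:=m\eta(N)+\eta(N)^{1/2}\log_2N=o(1).
\end{equation}
Put $k_0=\lceil2C/\varepsilon\rceil$. Since $\E_N\Omega_S\le2C$, at most $\varepsilon N$ integers $a\le N$ have $k>k_0$.

Let $\nu_N$ be the measure on $\T$ obtained by placing weight $1/p$ at $u_p$ for each $p\in S$. Pass to a subsequence along which $\nu_N$ converges weakly to a measure $\nu$. Put $\varepsilon'=\varepsilon/(k_0C^{k_0})$, and let $V$ be the finite set of points $v$ with $\nu(\{v\})>\varepsilon'$. Choose disjoint open arcs $U_v\ni v$, for $v\in V$, so short that
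\begin{equation}\label{eq:arcs}
v_1\cdots v_k\ne w\quad\Longrightarrow\quad\operatorname{dist}(w,U_{v_1}\cdots U_{v_k})>0
\end{equation}
for all $0\le k\le k_0$ and $v_1,\dots,v_k\in V$. These arcs do not depend on $N$. Let $U$ be their union.

For $1\le k\le k_0$ and $t\ge0$, consider the closed set
\[
E_k(t)=\{(x_1,\dots,x_k)\in\T^k:\ x_1\notin U,\ |x_1\cdots x_k-w|\le t\}.
\]
Weak convergence of the product measures gives
\[
\limsup_N\nu_N^{\otimes k}(E_k(\varepsilon_N))\le\inf_{t>0}\nu^{\otimes k}(E_k(t))=\nu^{\otimes k}(E_k(0))\le\varepsilon'C^{k-1}.
\]
The last inequality holds because on $E_k(0)$ the other coordinates determine $x_1$, and $x_1\notin V$. At most $N/(p_1\cdots p_k)$ integers up to $N$ have $S$-part $p_1\cdots p_k$. So by \eqref{eq:near}, at most $(\varepsilon+o(1))N$ elements of $A'$ have $k\le k_0$ and some $u_{p_j}\notin U$.

Define $F(p)=\psi(v)$ if $p\in S$ and $u_p\in U_v$, and $F(p)=0$ for all other primes. Each remaining $a\in A'$ has $k\le k_0$ and $u_{p_j}\in U_{v_j}$ for some $v_1,\dots,v_k\in V$. For large $N$, \eqref{eq:near} and \eqref{eq:arcs} force $v_1\cdots v_k=w$. Hence $F(a)=\psi(w)=1$.
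\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(b)]
If $A$ has density zero, take $F=0$. Otherwise Lemma~\ref{lem:rigid} applies to $g$, with a fixed $\delta$, for infinitely many $N$. Since $\eta(N)\to0$, the set $S=\{p:g(p)^m\ne1\}$ has mass at most $C$. Put $F(n)=\psi(g(n)^m)$, so that $\supp F\subseteq S$.

Partition $\N$ according to the $S$-part $s$. The class of $s$ has density
\begin{equation}\label{eq:class}
\frac1s\prod_{p\in S}\Big(1-\frac1p\Big),
\end{equation}
and these densities sum to $1$. It therefore suffices to show that $A$ meets each class with $F(s)\ne1$ in a set of density zero. On such a class, $|g(n)-z|\ge|g(s)^m-w|/m>0$. So the claim follows from Lemma~\ref{lem:accurate}(b).
\end{proof}

\section{Proof of Theorem~\ref{thm:inf}}\label{sec:inf}

The next lemma is a Poisson-type Littlewood--Offord inequality. See \cite{FKS} for the analogue for Bernoulli variables.

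\begin{lemma}\label{lem:poisson}
Let $F:\N\to\Q$ be completely additive with $\lambda(\supp F)<\infty$, and let $Z=\sum_pF(p)\xi_p$. Then $\PP(Z=x)<1/e$ for every $x\ne0$.
\end{lemma}

\begin{proof}
The sum almost surely has finitely many nonzero terms. Changing signs, we may assume $x>0$. Conditioning on the $\xi_p$ with $F(p)<0$ replaces $x$ by another positive number. So we may also assume that $F\ge0$, and that $F$ is not identically zero.

We have $\E t^{\xi_p}=\exp\sum_{k\ge1}(t^k-1)/(kp^k)$. Hence $Z$ has the law of $Y_1+\dots+Y_K$, where $K$ is Poisson, the $Y_j$ are identically distributed, and all these variables are independent. The possible values of $Y_j$ are the numbers $kF(p)$ with $k\ge1$ and $p\in\supp F$. Thus $Y_j$ is positive and not constant.

Put $r_k=\PP(Y_1+\dots+Y_k=x)$. These events are disjoint, so $\sum_{k\ge1}r_k\le1$. Also $r_1<1$. Finally $\PP(K=k)\le k^ke^{-k}/k!$, which is $1/e$ for $k=1$ and at most $2/e^2$ for $k\ge2$. Therefore
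\[
\PP(Z=x)\le\frac{r_1}e+\frac{2(1-r_1)}{e^2}<\frac1e.\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:inf}, take $F$ from Theorem~\ref{thm:structure}(b). By \eqref{eq:class} with $S=\supp F$, the set $\{n:F(n)=1\}$ has density $\PP(Z=1)<1/e$. It contains $A$ up to a set of density zero. \qed

\section{Large level sets}\label{sec:level}

\subsection{Counting $A_0$}
If $S$ is a set of primes in $(N^{1/3},N]$, then $\Omega_S\le2$ on $[N]$. Hence for $X\le N$,
\begin{equation}\label{eq:count}
|L(S)\cap[1,X]|=\sum_{p\in S}\floor{\frac Xp}-\sum_{p,q\in S}\floor{\frac X{pq}},
\end{equation}
where the second sum is over ordered pairs and includes $p=q$.

Define $\phi(U)=0$ for $0\le U\le1$, $\phi(U)=\log U$ for $1\le U\le2$, and
\[
\phi(U)=\log U-\int_1^{U-1}\frac{\log(U-s)}s\,ds\qquad(2\le U\le1/\kappa).
\]
In the last range,
\[
\phi'(U)=\frac1U-\int_1^{U-1}\frac{ds}{s(U-s)}=\frac{1-2\log(U-1)}U.
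\]
So $\phi$ is nondecreasing, $\phi(1/\kappa)=\alpha$ and $\phi'(1/\kappa)=0$.

\begin{lemma}\label{lem:A0}
Uniformly for $1\le X\le N$,
\[
|A_0\cap[1,X]|=X\phi\Big(\frac{\log X}{\kappa\log N}\Big)+O\Big(\frac X{\log N}\Big).
\]
Moreover, $|A_0|=\alpha N+O(N/\log^2N)$.
\end{lemma}

\begin{proof}
Put $y=N^\kappa$, $X=y^U$ and $T(X)=\sum_{p>y}\lfloor X/p\rfloor$. We use the classical expansion (see \cite{Sa})
\[
\sum_{p\le X}\floor{\frac Xp}=X\log\log X+B_1X-(1-\gamma)\frac X{\log X}+O\Big(\frac X{\log^2X}\Big),
\]
where $B_1$ is Mertens' constant and $\gamma$ is Euler's. Subtracting the primes up to $y$, we get for $y\le X\le N$
\begin{equation}\label{eq:T}
T(X)=X\log U-(1-\gamma)\frac X{\log X}+O\Big(\frac X{\log^2N}+\frac y{\log N}\Big).
\end{equation}
By \eqref{eq:count}, $|A_0\cap[1,X]|=T(X)-\sum_{y<p\le X/y}T(X/p)$. This proves the first claim for $U\le2$. For $U\ge2$, insert \eqref{eq:T} and sum over $p$ by the prime number theorem. The result is
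\[
|A_0\cap[1,X]|=X\phi(U)-(1-\gamma)\frac{X\phi'(U)}{\log y}+O\Big(\frac X{\log^2N}\Big).
\]
Both claims follow, since $\phi'(1/\kappa)=0$.
\end{proof}

\subsection{Stability}
The idea of applying \cite{GS} to level sets is Tao's. We need a stability statement, and we must allow $F$ to have even denominators, in which case $(-1)^F$ is not available. So we give the deduction in full.

\begin{proposition}\label{prop:level}
Fix $C$. Let $F=F_N:\N\to\Q$ be completely additive, with $\lambda(\supp F)\le C$ and $\PP_N(F=1)\ge\alpha-o(1)$. Then $\{n\le N:F(n)=1\}$ differs from $A_0$ in $o(N)$ elements.
\end{proposition}

\begin{proof}
We may assume $\supp F\subseteq[N]$.

\smallskip\noindent\emph{Step 1: separating the small primes.}
Put $R=\log\log N$. The number of disjoint intervals $(y,y^{R^2}]$ that fit in $[\exp((\log N)^{2/3}),N]$ tends to infinity. Choose one in which $\supp F$ has mass $o(1)$. Let $F_1$ and $G$ be the completely additive functions that agree with $F$ on the primes $p\le y$ and $p>y^{R^2}$ respectively, and vanish on all other primes. Then $F=F_1+G$ on all but $o(N)$ elements of $[N]$. With $Z=\sum_{p\le y}F(p)\xi_p$, we claim that
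\begin{equation}\label{eq:indep}
\PP_N(F=1)=\sum_x\PP(Z=x)\,\PP_N(G=1-x)+o(1).
\end{equation}

Let $\cD$ be the set of integers composed of primes in $\supp G$. By M\"obius inversion, write $\one_{G(n)=t}=\sum_{d\mid n}b_t(d)$. Then $b_t$ is supported on $\cD$ and $|b_t(d)|\le2^{\omega(d)}$, where $\omega$ counts distinct prime factors. We have
\begin{equation}\label{eq:d}
\sum_{d\in\cD}\frac{2^{\omega(d)}}d\ll_C1,\qquad
\sum_{\substack{d\in\cD\\ N/y^R<d\le N}}\frac{2^{\omega(d)}}d\ll_C\frac1R.
\end{equation}
The first bound follows from the Euler product. For the second, write $d=pd'$. For fixed $d'$, the prime $p$ exceeds $y^{R^2}$ and lies in an interval $(t,ty^R]$, and such primes have mass $O(1/R)$.

Since $F_1$ vanishes on $\cD$,
\[
\#\{n\le N:F_1(n)+G(n)=1\}=\sum_{d\in\cD}\ \sum_{m\le N/d}b_{1-F_1(m)}(d).
\]
Replace each inner sum by $\lfloor N/d\rfloor\,\E b_{1-Z}(d)$. By (K) for $d\le N/y^R$, and by \eqref{eq:d}, the total error is $o(N)$. The new sum equals $\E\,\#\{n\le N:G(n)=1-Z\}$. This proves \eqref{eq:indep}.

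Put $\theta=\PP_N(G=1)$ and $\rho=\PP(Z=0)$. By \eqref{eq:indep} and Lemma~\ref{lem:poisson},
\[
\alpha-o(1)\le\rho\theta+\min(1/e,\,1-\rho)(1-\theta).
\]
Using $1/e$ in the minimum gives $\theta>0.7$ for large $N$. Using $1-\rho$ gives
\begin{equation}\label{eq:theta}
\theta\ge\alpha+(1-\rho)(2\theta-1)-o(1)\ge\alpha-o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: removing even denominators.}
For $j\in\Z$ let $P_j=\{p:v_2(G(p))<j\}$, where $v_2$ is the $2$-adic valuation and $v_2(0)=\infty$. Put $\beta_j=\lambda(P_j)$. Counting multiples of one prime and of two primes gives, uniformly in $j$,
\begin{equation}\label{eq:bonf}
\PP_N(\Omega_{P_j}=1)\ge\beta_j-\beta_j^2-o(1),\qquad\PP_N(\Omega_{P_j}\ge2)\le\beta_j^2.
\end{equation}
If $j\le0$ and $\Omega_{P_j}(n)=1$, then $v_2(G(n))<0$, so $G(n)\ne1$. Hence $\beta_j-\beta_j^2\le1-\alpha+o(1)<3/16$. That is,
\begin{equation}\label{eq:gap}
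\beta_j\notin[1/4,3/4]\qquad\text{for all }j\le0.
\end{equation}

Let $j$ be the largest integer $\le0$ with $\beta_j<1/4$. It exists because $P_j$ is empty for very negative $j$. Define a completely multiplicative $f$ by
\[
f(p)=\begin{cases}0,&p\in P_j,\\-1,&p\in P_{j+1}\setminus P_j,\\1,&\text{otherwise.}\end{cases}
\]
If $\Omega_{P_j}(n)=0$, then $2^{-j}G(n)$ is a $2$-adic integer, and $f(n)=-1$ exactly when it is odd. Put $s=-1$ if $j=0$, and $s=1$ if $j<0$. Then $f(n)=s$ whenever $\Omega_{P_j}(n)=0$ and $G(n)=1$. Checking the cases $\Omega_{P_j}(n)=0$, $1$ and $\ge2$, we find
\begin{equation}\label{eq:pointwise}
sf(n)\ge2\cdot\one_{G(n)=1}-1+\one_{\Omega_{P_j}(n)=1}-\one_{\Omega_{P_j}(n)\ge2}.
\end{equation}
By \eqref{eq:theta}, \eqref{eq:bonf} and $\beta_j<1/4$, the right side has mean at least $2\alpha-1-o(1)$.

Suppose $j<0$. If $n$ has no prime factor in $\supp G$, then the two sides of \eqref{eq:pointwise} are $1$ and $-1$. So (ER) gives $\E_Nf\ge2\alpha-1+2c-o(1)$ for a fixed $c>0$. On the other hand, $\beta_{j+1}>3/4$ by \eqref{eq:gap} and the choice of $j$, so
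\[
\sum_{p\le N}\frac{1-f(p)}p=2\beta_{j+1}-\beta_j>\frac54.
\]
For large $N$ this contradicts (GS2). Hence $j=0$.

\smallskip\noindent\emph{Step 3: conclusion.}
Now \eqref{eq:pointwise} gives $\E_Nf\le1-2\alpha+o(1)$. By (GS1), the primes $p\le N$ with $f(p)\ne h_0(p)$ have mass $o(1)$. So $f(n)=h_0(n)$ for all but $o(N)$ integers $n\le N$. Since $G(n)=1$ implies $f(n)\ne1$, all but $o(N)$ elements of $\{n\le N:G(n)=1\}$ lie in $A_0$.

By \eqref{eq:theta} and Lemma~\ref{lem:A0}, these two sets differ in $o(N)$ elements, $\theta=\alpha+o(1)$, and $\rho=1-o(1)$. By (K), $F_1$ therefore vanishes on all but $o(N)$ elements of $[N]$. So $F=G$ on all but $o(N)$ elements of $[N]$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Theorem~\ref{thm:structure}(a) and Proposition~\ref{prop:level} give $|A\setminus A_0|=o(N)$. Since $|A|\ge|A_0|-o(N)$, also $|A_0\setminus A|=o(N)$.
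\end{proof}

As $M(N)\ge|A_0|$, this already proves the conjecture $M(N)=(\alpha+o(1))N$.

\section{The extremal sets}\label{sec:exact}

Let $N$ be large, and let $A\subseteq[N]$ be admissible with $|A|=M(N)$. By Theorem~\ref{thm:main}(a), $|A\triangle A_0|=o(N)$. Let $f$ be the random function of Lemma~\ref{lem:random} with $z=-1$. Taking $D=\{a\}$ there gives
\begin{equation}\label{eq:single}
\|f(a)+1\|\le2\sqrt{\log2}<1.7\qquad\text{for every }a\in A.
\end{equation}
We repeatedly use the inequality $\|\prod Y_j-\prod Y_j'\|\le\sum\|Y_j-Y_j'\|$ for $\T$-valued random variables.

Put $\tau=\exp(-(\log N)^{1/4})$ and $N_1=N\exp(-\sqrt{\log N})$. Call $a\in A$ \emph{accurate} if $\|f(a)+1\|\le\tau$. For $k\le N_1$ we have $\eta(N/k)\le\tau$. So by Lemma~\ref{lem:accurate}(a), uniformly for $k\le N_1$,
\begin{equation}\label{eq:acc}
\text{all but $o(N/k)$ of the multiples of $k$ in $A$ are accurate.}
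\end{equation}

\begin{lemma}\label{lem:B0}
The set $B_0=\{p\le N:\|f(p)-h_0(p)\|>\tau^{1/2}\}$ has mass $o(1)$.
\end{lemma}

\begin{proof}
Let $E$ be the set of elements of $A_0$ that are not accurate elements of $A$. Then $|E|=o(N)$. We treat three ranges of primes.

\emph{Primes up to $N^{1/200}$.} For primes $q\in(N^{2/3},N^{3/4}]$, the sets of multiples of $q$ in $[N]$ are disjoint subsets of $A_0$, of total size $\gg N$. So for some such $q$, with $X=\lfloor N/q\rfloor$, the set $D=\{d\le X:qd\notin E\}$ has $(1-o(1))X$ elements. For $d,d'\in D$,
\[
\|f(d)/f(d')-1\|=\|f(qd)-f(qd')\|\le2\tau.
\]
By (L), all primes $p\le N^{1/200}$ outside a set of mass $o(1)$ satisfy $\|f(p)-1\|\le32\tau\log^2N$.

Let $\cM$ be the set of integers up to $N$ composed of these non-exceptional primes. Then $\|f(m)-1\|\ll\tau\log^3N$ for $m\in\cM$. By Dickman's theorem, the number of $N^{1/200}$-smooth integers up to $x$ is $\gg x$, uniformly for $1\le x\le N$. Removing the multiples of the exceptional primes leaves $|\cM\cap[1,x]|\gg x$ in the same range.

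\emph{Primes $q\in(N^\kappa,N]$.} There are $\gg N/q$ integers $qm\le N$ with $m\in\cM$. They lie in $A_0$, and different $q$ give disjoint sets. So the primes $q$ for which all of them lie in $E$ have mass $O(|E|/N)=o(1)$. Every other $q$ satisfies $\|f(q)+1\|\ll\tau\log^3N$. Let $Q$ be the set of these other primes in $(N^\kappa,N^{1/2}]$. Then $\lambda(Q)\gg1$.

\emph{Primes $p\in(N^{1/200},N^\kappa]$.} There are $\gg N/p$ integers $pqm\le N$ with $q\in Q$ and $m\in\cM$. Again they lie in $A_0$, and different $p$ give disjoint sets. So for all $p$ outside a set of mass $o(1)$, one of them is accurate. For such $p$ we get $\|f(p)-1\|\ll\tau\log^3N$.

Since $\tau\log^3N=o(\tau^{1/2})$, the lemma follows.
\end{proof}

Define a completely multiplicative $h:\N\to\{\pm1\}$ as follows. Put $h(p)=1$ for $p\le N^{1/3}$ and $h(p)=-1$ for $p>N^{1/2}$. For $N^{1/3}<p\le N^{1/2}$, choose a sign $h(p)$ that minimizes $\|f(p)-h(p)\|$. Then $h(p)=h_0(p)$ for all $p\le N$ outside $B_0$. Put
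\[
S=\{p\le N:h(p)=-1\},\qquad L=L(S)=\{n\le N:h(n)=-1\}.
\]

\begin{proposition}\label{prop:exact}
For large $N$ we have $A=L$.
\end{proposition}

\begin{proof}
Let $B=\{p\le N_1:\|f(p)-h(p)\|>\tau^{1/3}\}$ and $\beta=\lambda(B)$. Since $B\subseteq B_0$, we have $\beta=o(1)$. Write $A_p$ and $L_p$ for the sets of multiples of $p$ in $A$ and in $L$.

\smallskip\noindent\emph{Claim 1. Every $a\in A\setminus L$ has a prime factor in $B$.}

We have $h(a)=1$. If $a$ had a prime factor above $N_1$, the cofactor would be below $N^{1/3}$, and $h(a)$ would be $-1$. So all prime factors of $a$ are at most $N_1$. If none lies in $B$, then $\|f(a)-1\|\le\tau^{1/3}\log_2N=o(1)$. Then $\|f(a)+1\|\ge2-o(1)$, contradicting \eqref{eq:single}.

\smallskip\noindent\emph{Claim 2. For every $p\in B$ we have $|L_p|-|A_p|\ge N/(10p)$.}

Put $X=N/p$. All estimates below are uniform in $p$. Call $m\le X$ \emph{typical} if it has no prime factor in $B_0$, and $pm$ is either accurate or outside $A$. By Lemma~\ref{lem:B0} and \eqref{eq:acc}, all but $o(X)$ integers $m\le X$ are typical. If $m$ is typical and $pm\in A$, then
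\begin{equation}\label{eq:typical}
\|f(p)+h(m)\|\le\|f(pm)+1\|+\|f(m)-h(m)\|\le\tau+\tau^{1/2}\log_2N<\tau^{1/3}.
\end{equation}
As $p\in B$, this forces $h(m)=h(p)$, so $pm\notin L$. Therefore
\begin{equation}\label{eq:disjoint}
|A_p|\le X-|L_p|+o(X).
\end{equation}
If $N^{1/3}<p\le N^{1/2}$, then \eqref{eq:typical} is impossible, because $p\in B$ and $h(p)$ is a minimizing sign. So $|A_p|=o(X)$ in that range.

Next, $|L_p|=\#\{m\le X:h_0(m)=-h(p)\}+o(X)$. We evaluate this by Lemma~\ref{lem:A0}, using the monotonicity of $\phi$ and the values
\[
\phi\Big(\frac1{2\kappa}\Big)=0.2809\ldots,\qquad\phi\Big(\frac2{3\kappa}\Big)=0.5686\ldots.
\]
If $p\le N^{1/3}$, then $|L_p|\ge0.56X$. If $p>N^{1/2}$, then $|L_p|\ge0.71X$. In both cases \eqref{eq:disjoint} proves the claim. In the remaining range $|L_p|\ge0.28X$ for either sign of $h(p)$, while $|A_p|=o(X)$. This proves Claim 2.

\smallskip
By Claim 1 and inclusion--exclusion,
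\[
|A\setminus L|\le\sum_{p\in B}|A_p\setminus L_p|,\qquad
|L\setminus A|\ge\sum_{p\in B}|L_p\setminus A_p|-\beta^2N.
\]
The set $L$ is admissible and $A$ has maximum size. So Claim 2 gives
\[
0\ge|L|-|A|\ge\sum_{p\in B}(|L_p|-|A_p|)-\beta^2N\ge\beta\Big(\frac1{10}-\beta\Big)N.
\]
Since $\beta=o(1)$, the set $B$ is empty. Claim 1 now gives $A\subseteq L$, and maximality gives $A=L$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
We have $A=L(S)$, where $S\triangle S_0$ lies in $(N^{1/3},N^{1/2}]$ and has mass $o(1)$. For a prime $p=N^u$ in this interval, \eqref{eq:T} gives
\[
\Delta_p:=\floor{\frac Np}-2\sum_{q\in S_0}\floor{\frac N{pq}}=\frac Np\Big(H(u)+O\Big(\frac1{\log N}\Big)\Big),\qquad H(u)=1-2\log\frac{1-u}\kappa.
\]
Here $H(\kappa)=0$ and $H'\ge2$. By \eqref{eq:count},
\[
|L(S\cup\{p\})|-|L(S\setminus\{p\})|=\frac Np\big(H(u)+o(1)\big).
\]
So for large $N$, maximality forces $p\in S$ if $u>\kappa+\varepsilon$, and $p\notin S$ if $u<\kappa-\varepsilon$. Since $L(S)$ is a level set in $[N]$, we also get $M(N)=M^*(N)$. This proves (b).

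Finally, put $x_p=\one_{p\in S}-\one_{p\in S_0}$. By \eqref{eq:count},
\[
0\le M(N)-|A_0|=\sum_px_p\Delta_p-\sum_{p,q}x_px_q\floor{\frac N{pq}}.
\]
The double sum equals $N(\sum_px_p/p)^2+O(\pi(N^{1/2})^2)$, so it is at least $-O(N/\log^2N)$.

In the first sum, $x_pH(u)\le-2|x_p||u-\kappa|$. So a term can be positive only if $|u-\kappa|\ll1/\log N$, that is, $p\asymp N^\kappa$. These primes have mass $O(1/\log N)$, and each contributes $O(N/(p\log N))$.

Hence $M(N)=|A_0|+O(N/\log^2N)$. By Lemma~\ref{lem:A0}, $M(N)=\alpha N+O(N/\log^2N)$.
\end{proof}

\end{document}
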